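# Undecidability of strong irreducibility for homshifts, and the classification of their gluing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homshift is the space of graph homomorphisms from $\mathbb Z^d$ to a finite graph. We prove that, for every $d\ge2$, it is undecidable whether a homshift is strongly irreducible, and undecidable whether it is block gluing. This answers the main question of Chandgotia and Marcus and of Chandgotia, Gangloff, Hellouin de Menibus and Oprocha. We also determine, up to constant factors, all gap functions of two-dimensional homshifts. They include $\log\log n$ and $(\log n)^\alpha$ for every rational $0<\alpha<1$. This disproves the conjecture of Gangloff, Hellouin de Menibus and Oprocha that only $1$, $\log n$ and $n$ occur.

## 1. Introduction

Throughout, $G$ is a finite connected undirected graph with at least one edge. Loops are allowed, and $\sim$ denotes adjacency. The *homshift* $X_G^d$ is the set of homomorphisms from the grid $\mathbb Z^d$ to $G$.

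A shift $X$ is *strongly irreducible* if there is $g$ with the following property: for all $x,y\in X$ and all finite $A,A'\subset\mathbb Z^d$ at $\ell^\infty$-distance at least $g$, some $z\in X$ agrees with $x$ on $A$ and with $y$ on $A'$. It is *block gluing* if this holds when $A$ and $A'$ are boxes.

The *finite extension property* [3] implies strong irreducibility. A homshift has it if, for some $g$, every homomorphism defined on the $g$-neighbourhood of a set $A$ agrees on $A$ with an element of the shift. The *pivot property* says that any two configurations differing at finitely many sites are joined, within the shift, by finitely many single-site changes.

The *gap function* $\gamma_G(n)$ is the least $g$ that works for two $n\times n$ squares in $X_G^2$. If $G$ is bipartite, one square may be moved by one step [8]. We write $f\preceq h$ if $f\le Ch+C$ for some constant $C$, and $f\asymp h$ if $f\preceq h\preceq f$.

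### Previous results

Emptiness, extendability of patterns and topological mixing are all decidable for homshifts. Chandgotia and Marcus [7] asked whether strong irreducibility and block gluing are decidable too, calling this the cornerstone question of the subject.

Gangloff, Hellouin de Menibus and Oprocha [8] proved that either $\gamma_G\asymp n$ or $\gamma_G\preceq\log n$, and found a graph with $\gamma_G\asymp\log n$. They asked for all possible gap functions, and conjectured that these are $1$, $\log n$ and $n$.

With Chandgotia, they showed that $\gamma_G\asymp n$ is undecidable [5], by a reduction from problems on finitely presented groups. Related group-theoretic undecidability results appear in [6, 9]. The theorem of [5] settles neither question of [7], since a homshift with $\gamma_G\preceq\log n$ need not be block gluing. Decidability of strong irreducibility is the main open question of [5], which also asks whether an unbounded $o(\log n)$ gap exists. For general shifts of finite type, Salo and Törmä [11] recently realized many gap functions between logarithmic and exponential.

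### New results

**Theorem A.** *Fix $d\ge2$. From a $d$-dimensional Wang tile set $\mathcal T$ one can compute a graph $G$ such that $X_G^d$ is block gluing and:*

1. *if $\mathcal T$ does not tile $\mathbb Z^d$, then $X_G^d$ is strongly irreducible and has the finite extension property;*
2. *if $\mathcal T$ tiles $\mathbb Z^d$, then $X_G^d$ is not strongly irreducible.*

*Hence strong irreducibility and the finite extension property are undecidable for $d$-dimensional homshifts. The pivot property is also undecidable.*

**Theorem B.** *For every $d\ge2$ it is undecidable whether $X_G^d$ is block gluing.*

Let $M$ be a nondeterministic one-tape Turing machine whose initial state is not accepting. Run it on a blank tape of exactly $2^j$ cells, whose ends it can detect. Let $t_M(j)$ be the length of its shortest accepting computation, or $\infty$ if there is none. Put
$$T_M(k)=\max_{1\le j\le k}t_M(j),\qquad f_M(n)=\min\{k\ge1:\ 2^kT_M(k)\ge n\}.$$

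**Theorem C.** *Up to $\asymp$, the gap functions of two-dimensional homshifts are exactly $n$ and the functions $f_M$. A graph with $\gamma_G\asymp f_M$ can be computed from $M$.*

**Corollary D.** *There are homshifts with $\gamma_G\asymp\log\log n$, and with $\gamma_G\asymp(\log n)^\alpha$ for each rational $0<\alpha\le1$. Every unbounded gap function satisfies $\gamma_G\succeq\log\log n$.*

Call two homomorphisms $x,y$ with the same domain *adjacent* if $x(v)\sim y(v)$ for all $v$. Let $D_G^{(m)}(n)$ be the diameter of the resulting graph of homomorphisms $\{0,\dots,n\}^m\to G$. It measures the width needed to join two parallel faces in $X_G^{m+1}$. The dichotomy of [8] has the following analogue in every dimension.

**Theorem E.** *For all $G$ and $m\ge1$, either $D_G^{(m)}\asymp n$ or $D_G^{(m)}(n)\le(\log n)^{m+o(1)}$.*

Loops are inessential for the statements about strong irreducibility, block gluing and gap functions. The categorical product $G\times K_{2d+1}$ is connected and loopless, and its homshift is $X_G^d\times X^d_{K_{2d+1}}$. In the second factor every partial proper colouring extends greedily.

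### Results used

Write $W_n(G)$ for the graph of walks of length $n$ in $G$, and $D_G=D_G^{(1)}$ for its diameter. Besides the undecidability of the domino problem [2], we use two facts.

* **(F1)** [7, Proposition 4.1] $X_G^d$ is block gluing if and only if, for some $n$, any two elements of $X_G^{d-1}$ are joined by a walk of length $n$ of adjacent configurations.
* **(F2)** [8, Proposition 3.6] $\gamma_G\asymp D_G$. Moreover $\gamma_{K_3}\asymp n$ [7, 8].

Sections 2–4 prove Theorem A and the case $d\ge3$ of Theorem B. Sections 5–7 are independent of them and prove the rest.

## 2. Tiles with positions

A *tile set* in dimension $d$ is a finite set $\mathcal T$ with a matching relation for each $i\le d$. A *tiling* is a map $t:\mathbb Z^d\to\mathcal T$ such that $t(v)$ matches $t(v+e_i)$ in direction $i$, for all $v$ and $i$. The existence of a tiling is undecidable for each $d\ge2$ [2].

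A *position* is an element of $(\mathbb Z/5)^d$, and a *unit vector* is one of the $\pm e_i$. Two positions are *neighbouring* if they differ by a unit vector. The modulus is chosen so that

$$\text{a sum of four unit vectors that vanishes mod }5\text{ vanishes in }\mathbb Z^d.\tag{2.1}$$

From now on a *tile* is a pair $(p,t)$, where $p$ is a position and $t\in\mathcal T$. Let $B$ be the possibly disconnected graph on tiles in which $(p,t)\sim(p+e_i,t')$ when $t$ matches $t'$ in direction $i$. A tiling $t$ gives a homomorphism $v\mapsto(v\bmod5,t(v))$ into $B$, which we call a *crystal*.

Given a homomorphism into $B$, the *displacement* from a site $u$ to a neighbour $v$ is the position at $v$ minus the position at $u$. It is a unit vector. A homomorphism may fold the grid, so it need not come from a tiling. The next two lemmas give conditions that produce one.

**Lemma 2.1.** *If $x:\mathbb Z^d\to B$ is a homomorphism in which the $2d$ neighbours of every site have distinct positions, then $\mathcal T$ tiles.*

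*Proof.* By (2.1), the four displacements around a unit square cancel in pairs. Consecutive ones do not cancel, by hypothesis. So the displacement from $v$ to $v+e_k$ depends only on $k$ and $v_k$. Call it $\lambda_k(v_k)$.

The hypothesis gives $\lambda_k(s)\ne\pm\lambda_l(s')$ for $k\ne l$ and all $s,s'$. Thus the $d$ functions $\lambda_k$ use disjoint sets of axes, and each uses exactly one. Since also $\lambda_k(s)\ne-\lambda_k(s-1)$, each $\lambda_k$ is constant. After composition with an automorphism of the grid, $x$ is therefore a crystal. ∎

**Lemma 2.2.** *Let $U\subset\mathbb Z^d$ be nonempty and $x:U\to B$ a homomorphism. Suppose that every $v\in U$ has, for each $i\le d$, a neighbour in $U$ at displacement $e_i$. Then $\mathcal T$ tiles.*

*Proof.* Orient each edge of $U$ so that its displacement lies in $\{e_1,\dots,e_d\}$. Every site has out-degree at least $d$.

First we show that $U$ contains arbitrarily large cubes. (A similar edge count is used for colourings in [1].) Suppose that $U$ contains no translate of $[-N,N]^d$. Then every site of $U$ is within $\ell^\infty$-distance $N$ of a site of $U$ of degree less than $2d$. Put $u_r=|U\cap[-r,r]^d|$. Counting the edges of $U\cap[-r-1,r+1]^d$ in two ways gives
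$$d\,u_r\le d\,u_{r+1}-\frac{u_{r-N}}{2(2N+1)^d}.$$
So $u_{r+1}\ge(1+c)u_{r-N}$ for some $c>0$ and all $r\ge N$. This contradicts $u_r\le(2r+1)^d$.

By compactness, the hypothesis can therefore be satisfied with $U=\mathbb Z^d$. The homomorphisms that do so form a nonempty subshift. Choose $x$ at random from a translation-invariant probability measure on it.

By invariance the expected out-degree is $d$. So almost surely every site has exactly $d$ outgoing edges, and these have distinct displacements.

A *source* of a unit square is a corner at which both edges of the square are outgoing. By (2.1) no square is a directed cycle, so every square has a source. There are $\binom d2$ squares per site. A site is a source of at most $\binom d2$ squares, with equality only if its outgoing edges are pairwise perpendicular. Taking expectations, almost surely every square has exactly one source, and every site has one outgoing edge along each axis.

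Fix such an $x$, and suppose that two neighbours $u,u'$ of a site $v$ have the same position. Both edges are then incoming at $v$, because outgoing edges have distinct displacements. Hence they lie along different axes and span a square. For the same reason, the edges from $u$ and $u'$ to the fourth corner are both incoming there. So $u$ and $u'$ are both sources, a contradiction. Lemma 2.1 now applies. ∎

## 3. Proof of Theorem A

Let $J=\{-e_1,e_1,e_2,\dots,e_d\}$. An *arrow* is a pair $(p,j)$, where $p$ is a position and $j\in J$. It has position $p$ and *points at* every tile or arrow with position $p+j$.

The vertices of $G$ are the tiles, the arrows and one more vertex $*$. The edges are as follows.

* Two tiles are adjacent if they are adjacent in $B$.
* A tile and an arrow with neighbouring positions are adjacent unless the arrow points at the tile.
* Two arrows with neighbouring positions are adjacent unless each points at the other.
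* The vertex $*$ is adjacent to itself and to all arrows.

Define $\psi(*)=*$, and let $\psi$ send every vertex with position $p$ to the arrow $(p+e_1,e_1)$. Then $\psi$ is a homomorphism $G\to G$, and $a\sim\psi(a)\sim *$ for every vertex $a$. So $G$ is connected, and every configuration is joined to the constant configuration $*$ by a walk of length $2$. By (F1), $X_G^d$ is block gluing.

### If $\mathcal T$ tiles

**Lemma 3.1.** *If $z\in X_G^d$ agrees with a crystal outside a finite set, then $z$ is a crystal.*

*Proof.* Call a site $v$ *wrong* if $z(v)$ is not a tile with position $v\bmod5$. Suppose there is a wrong site. Choose one, $v$, maximizing $v_2+\dots+v_d$, and put $v^i=v+ie_1$. No site $v^i+e_k$ with $k\ge2$ is wrong.

Since $z(v^i)$ is adjacent to the tile $z(v^i+e_2)$, it is not $*$. Its position is $v^i+e_2+\delta_i$ for a unit vector $\delta_i$. By (2.1), the displacement $\eta_i$ from $v^i$ to $v^{i+1}$ satisfies
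$$\eta_i=e_1+\delta_{i+1}-\delta_i\quad\text{in }\mathbb Z^d.$$
For large $|i|$ we have $\delta_i=-e_2$. Hence $\sum_{-L\le i<L}\eta_i=2Le_1$ for large $L$, which forces $\eta_i=e_1$ for all $i$. So all positions on this line are correct, and $z(v)$ must be an arrow.

Consider a maximal run of arrows on the line. It is finite. None of its arrows has direction $e_k$ with $k\ge2$, since it would point at a tile. For the same reason, the first arrow has direction $e_1$ and the last has direction $-e_1$. So two consecutive arrows point at each other, which is forbidden. ∎

If $X_G^d$ were strongly irreducible, some configuration would have $*$ at the origin and agree with a crystal on the boundary of a large cube around it. Replacing it by the crystal outside the cube would contradict Lemma 3.1. This proves (2).

### If $\mathcal T$ does not tile

Call homomorphisms $x,x':S\to G$ *compatible* if $x(u)\sim x'(v)$ for all neighbours $u,v\in S$.

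For any $S\subset\mathbb Z^d$ and any homomorphism $x:S\to G$, define $\Phi x$ by applying the following rule at all sites simultaneously:

> If $x(v)$ is a tile with position $p$, and for some $j\in J$ no neighbour of $v$ carries a tile with position $p+j$, replace $x(v)$ by the arrow $(p,j)$, using the first such $j$.

Then $\Phi x$ is a homomorphism compatible with $x$. To see this, let $v$ be a changed site and $u$ a neighbour, so that $x(u)\ne *$. If $x(u)$ is a tile, the new arrow at $v$ does not point at it, and so is adjacent to both $x(u)$ and $\Phi x(u)$. If $x(u)$ is an arrow, it is unchanged and does not point at the tile $x(v)$. So it is adjacent to the new arrow.

**Lemma 3.2.** *There is $N$ such that $\Phi^Nx$ contains no tile, for all $S$ and $x$.*

*Proof.* The pairs $(S,x)$ form a compact space, on which $\Phi$ is continuous and commutes with translations. The sets $\{(S,x):\Phi^nx(0)\text{ is a tile}\}$ are closed and decrease with $n$. If the lemma fails, they have a common point $(S,x)$.

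The set $U$ of sites that carry a tile at all times is then nonempty. For $v\in U$ and large $n$, the neighbours of $v$ carrying tiles in $\Phi^nx$ are exactly those in $U$. Since the rule never applies at $v$, the restriction $x|_U$ satisfies the hypothesis of Lemma 2.2. So $\mathcal T$ tiles, a contradiction. ∎

We now interpolate, as is done for dismantlable graphs in [4]. Put $x_t=\Phi^tx$ for $0\le t\le N$, and $x_t\equiv *$ for $t>N$. Then $x_t$ and $x_{t+1}$ are compatible for all $t$. Hence
$$x^\tau(v)=x_{\tau(v)}(v)$$
is a homomorphism whenever $\tau:S\to\mathbb N$ changes by at most $1$ along each edge.

Let $S$ be the $N$-neighbourhood of a set $A$, and let $\tau$ be the $\ell^\infty$-distance to $A$. Then $x^\tau$ agrees with $x$ on $A$, and has no tiles at distance $N$ from $A$. Extending it by $*$ gives an element of $X_G^d$. This proves the finite extension property. Two such extensions can be combined when the two sets are at distance at least $2N+2$. This proves (1).

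### The pivot property

Suppose that $\mathcal T$ does not tile, and that $x,y\in X_G^d$ differ only on a nonempty finite set $F$. Take
$$\tau(v)=\max\bigl(0,\,2N+1-\operatorname{dist}(v,F)\bigr).$$
Since $\Phi$ has range $1$, we have $x^\tau=y^\tau$. Repeatedly lower $\tau$ by $1$ at one site where it is maximal. This joins $x^\tau$ to $x$, and $y^\tau$ to $y$, by single-site changes. So the pivot property holds.

Now apply the construction to $\mathcal T\times\{0,1\}^2$, where $(a,b)$ matches $(a',b')$ in direction $1$ exactly when $b=a'$, and always in the other directions. This set tiles if and only if $\mathcal T$ does. If it tiles, there are two crystals that differ at finitely many sites and have different second components. By Lemma 3.1, single-site changes lead only to crystals, so they never alter the second component. Thus the pivot property fails. This completes the proof of Theorem A. ∎

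## 4. Proof of Theorem B for $d\ge3$

Put $m=d-1\ge2$, and let $\mathcal T$ be a tile set in dimension $m$. We use a variant $G'$ of the previous graph. An arrow now has any of the $2m$ directions, and also a *level*, $1$ or $2$. Two vertices with neighbouring positions are adjacent exactly when both of the following hold:

* if both are tiles, they are adjacent in $B$;
* whenever one points at the other, the former has level $2$ and the latter is an arrow of level $1$.

As before, $*$ is adjacent to itself and to all arrows. The graph is connected. We show that $X_{G'}^d$ is block gluing if and only if $\mathcal T$ does not tile.

For $x\in X_{G'}^m$, call a site *regular* if neither it nor any neighbour carries $*$, and its neighbours have $2m$ distinct positions. Otherwise call it *singular*. An arrow at a regular site points at the value of some neighbour. So it has level $2$, and that neighbour carries an arrow of level $1$ and is singular. Therefore

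$$\text{a regular site with only regular neighbours carries a tile.}\tag{4.1}$$

**Suppose $\mathcal T$ does not tile.** By (4.1) and Lemma 2.1, every configuration has a singular site. By compactness there is $N$ such that, in every configuration, every site is within graph distance $N$ of a singular site. Apply the following three operations in turn.

1. At every singular site not carrying $*$, put an arrow of level $1$ with the same position that points at no neighbour.
2. Replace every remaining tile that has a singular neighbour by an arrow of level $2$ with the same position, pointing at such a neighbour.
3. Put $*$ at every singular site.

The first two operations preserve positions, and hence the singular set. Each operation yields a homomorphism compatible with the preceding one:

* In (1), the new arrows point at no neighbour, and an old arrow that points at a neighbour has level $2$.
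* In (2), a changed site is regular, so its new arrow points at exactly one neighbour, which carries an arrow of level $1$. No neighbouring arrow, old or new, points at a changed site.
* In (3), no neighbour of a singular site carries a tile.

After the three operations, all neighbours of the old singular sites are singular. So $N+1$ rounds produce the constant configuration $*$. Compatible configurations $x,x'$ have the common neighbour $v\mapsto x'(v+e_1)$. Any two configurations are thus joined by a walk of length $12(N+1)$, and (F1) gives block gluing.

**Suppose $\mathcal T$ tiles.** Call $x\in X^m_{G'}$ *crystalline* if there are arbitrarily large cubes on which $x$ consists of tiles and the position of $x(v)$ minus $v$ is constant. Crystals are crystalline and the constant $*$ is not. By (F1), it suffices to show that every $y$ adjacent to a crystalline $x$ is crystalline.

Take such a cube, of side $L$. On it $y(v)\ne *$, and the position of $y(v)$ is that of $x(v)$ plus a unit vector $\delta(v)$. By (2.1), $e_i+\delta(v+e_i)-\delta(v)$ is a unit vector. So either $\delta(v+e_i)=\delta(v)$, or the $i$-th coordinate of $\delta$ strictly decreases from $v$ to $v+e_i$.

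Hence $\delta$ changes at most twice along each axis-parallel line, and across at most $2mL^{m-1}$ edges in total. For fixed $\ell$ and large $L$, it is therefore constant on one of $\lfloor L/\ell\rfloor^m$ disjoint subcubes of side $\ell$. By (4.1), $y$ consists of tiles on that subcube, apart from its two outer layers. So $y$ is crystalline. ∎

## 5. A doubling inequality

Write $|w|$ for the length of a walk $w$. Call $w$ *flat* if $w_{i+2}=w_i$ for all $i$. Let $r(w)$ be the distance in $W_{|w|}(G)$ from $w$ to the flat walks, and let $R(n)=\max_{|w|=n}r(w)$.

A walk $w_0\dots w_n$ is adjacent to its *shift* $w_1w_0w_1\dots w_{n-1}$. Shifting preserves flatness and lengthens a proper flat prefix, so $R(n)\le n$. Restricting walks shows that $R$ and $D_G$ are nondecreasing. Since the flat walks $abab\dots$ and $bcbc\dots$ are adjacent,
$$R(n)\le D_G(n)\le2R(n)+\operatorname{diam}G+1.\tag{5.1}$$

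The next proposition strengthens the dichotomy of [8], which is the case $n=1$.

**Proposition 5.1.** *If $R(4K)\le K$ for some integer $K\ge1$, then*
$$R(2^tn)\le18R(n)+40K(t+1)\qquad(n\ge1,\ t\ge0).\tag{5.2}$$
*If there is no such $K$, then $D_G\asymp n$.*

*Proof.* The last assertion is immediate. For the first, we introduce moves that fix endpoints and can be run in parallel.

For walks $w,y$ with the same length $n\ge1$ and the same endpoints, write $w\lhd y$ if $w_i\sim y_{i+1}$ for $0\le i<n$. This relation is reflexive and is preserved by concatenation. A *move* replaces $w$ by $w'$, where $w\lhd y$ and $w'\lhd y$ for some $y$. In particular, if $w\lhd w'$, one move leads in either direction.

Simultaneous moves on edge-disjoint subwalks form a single move. A move covers distance at most $2$ in $W_n(G)$, since both $w$ and $w'$ are adjacent to $y_1\dots y_ny_{n-1}$.

A *pause* is a walk $aba$. We write $\pi^s$ for any concatenation of $s$ pauses. The definition gives directly
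$$u\pi\lhd\pi u,\qquad u\pi\lhd(u_0u'_0)\,u'\,(u'_nu_n),\tag{5.3}$$
for arbitrary pauses and any adjacent walks $u,u'$ of length $n$.

By the first relation, one move carries a pause across any walk. Taking $|u|=0$, one move changes any $\pi^s$ into any other at the same vertex. Since $(ab)(bab)^s=(aba)^s(ab)$, any $u\pi^s$ can be turned into some $\pi^su$ in $|u|$ moves.

*Claim. If $|u|=2m$ and $r(u)\le s$, then $3s$ moves turn any $\pi^su$ into some $\pi^mv$ with $|v|=2s$.*

Choose successively adjacent walks $u=u^0,\dots,u^s$ with $u^s$ flat. For $i=0,\dots,s-1$, carry one pause to the right end of $u^i$ and apply the second relation in (5.3). After $2s$ moves we have $c\,u^sc'$ with $|c|=|c'|=s$. As $u^s$ has the form $\pi^m$, another $s$ moves give $\pi^mcc'$. This proves the claim.

For $m\ge K$, let $E(m)$ be the least number of moves that suffices to turn any $\pi^Ku$ with $|u|=2m$ into some $\pi^mv$ with $|v|=2K$. We call this *compressing* $u$.

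By the claim, $E(m)\le3K$ for $K\le m\le2K$. Compressing a prefix of length $2m$, and then what remains, gives $E(m+K)\le E(m)+3K$. Hence $E(m)\le3m$. We need three further estimates.

**(a)** *$E(m)\le9s$, where $s=\max(K,R(2m))$.* This is clear if $m\le s$. Otherwise compress the prefix of $u$ of length $2s$, obtaining $\pi^su'$ with $|u'|=2(m-s+K)\le2m$. The claim turns this into $\pi^{m-s+K}v'$ with $|v'|=2s$. Finally compress $v'$. Each stage takes at most $3s$ moves.

**(b)** *$E(2m+K)\le E(m)+9K$.* Compressing a prefix of length $4K$ takes $3K$ moves and gives $\pi^{2K}u_1u_2$ with $|u_1|=|u_2|=2m$. Continue with
$$\pi^{2K}u_1u_2\to\pi^Ku_1\pi^Ku_2\to\pi^mv_1\pi^mv_2\to\pi^{2m}v_1v_2\to\pi^{2m+K}v.$$
These stages take at most $K$, $E(m)$, $2K$ and $3K$ moves.

**(c)** *$R(2m)\le2E(m)+2K+2$.* Given $u$ of length $2m$, compress $\pi^Ku$ to $\pi^mv$. One more move makes $\pi^m$ flat, and $2K$ shifts make the whole walk flat. Restrict this path in $W_{2m+2K}(G)$ to the last $2m+1$ coordinates.

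Now put $m_0=\max(K,\lfloor n/2\rfloor)$ and $m_{i+1}=2m_i+K$, so that $2m_{t+1}\ge2^tn$. By (a) and (b),
$$E(m_{t+1})\le9\max(K,R(n))+9K(t+1).$$
Then (c) gives (5.2). ∎

**Proof of Theorem E.** Put $A=120(t+1)$. By (5.1) and (5.2), for every connected graph $H$ with an edge and every $K\ge1$, the conditions $D_H(L)\le K$ and $L\ge4K$ imply $D_H(2^tL)\le AK$. Here we used $\operatorname{diam}H=D_H(0)\le K$.

For a box $Q$, the graph of homomorphisms $Q\times\{0,\dots,n\}\to G$ is $W_n(H)$, where $H$ is the graph of homomorphisms $Q\to G$. By induction using (5.1), these graphs are connected and $D:=D_G^{(m)}$ satisfies $D\preceq n$. Enlarging one side at a time gives
$$D(L)\le K\ \text{ and }\ L\ge4A^mK\quad\Longrightarrow\quad D(2^tL)\le A^mK.\tag{5.4}$$

Fix $t$ with $2^t\ge A^{2m}$. If $D(4A^mK)>K$ for all $K\ge1$, then $D\asymp n$. Otherwise, iterating (5.4) gives $D(n)=O(\sqrt n)$.

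In that case, given $n$, take instead $t=\lceil\log_2n\rceil$ and $L=CA^{2m}$, where $C$ is a large constant. Then (5.4) applies with $K=\max(1,D(L))$, and gives $D(n)\le A^mK=O((\log n)^{2m})$. Using this improved bound for $D(L)$ gives
$$D(n)=O\bigl((\log n)^m(\log\log n)^{2m}\bigr).\qquad∎$$

## 6. Simulating a regular relation

Let $\Sigma$ be a finite alphabet containing a blank $\square$. Let $\approx$ be a reflexive symmetric relation on $\Sigma^*$ that relates only words of equal length. Assume it is *regular*: a finite automaton reading $u$ and $v$ in parallel recognizes whether $u\approx v$.

The *depth* of $u$ is the least number of $\approx$-steps from $u$ to $\square^{|u|}$. Let $\Delta(n)$ be the greatest depth of a word of length at most $n$.

**Proposition 6.1.** *From the automaton one can compute a graph $G$, with a loop at every vertex, such that:*

1. *$D_G(n)\le2\Delta(n+1)+10$;*
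2. *if $\Delta(n)\ge t$, then $D_G(15^t(n+1))>t$.*

### The graph

View the automaton as a directed multigraph in which each edge $e$ has an input letter $\alpha(e)$ and an output letter $\beta(e)$. Add an edge labelled $(\#,\#)$ from each final state to each initial state, where $\#\notin\Sigma$.

For $p\in\mathbb Z/5$, the graph $G$ has the following vertices, together with a vertex $*$:

* *ordinary cells* $(p,k,e,f)$ at position $p$, where $k\in\mathbb Z/3$ is the *layer* and $ef$ is a path of two edges in the automaton;
* an *exit cell* $o_p$ at position $p$;
* a *hub* $h_p$ at position $p+\frac12\in\mathbb R/5\mathbb Z$.

Besides a loop at every vertex, the edges are:

* the *arcs* $(p,k,e,f)\to(p+1,k,f,g)$ and $o_p\to o_{p+1}$, taken as undirected edges;
* $(p,k,e,f)\sim(p,k+1,e',f')$ when $\beta(e)=\alpha(e')$;
* $(p,k,e,f)\sim o_p$ when $\alpha(e)\in\{\square,\#\}$;
* edges from $h_p$ to all cells at positions $p$ and $p+1$;
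* edges from $*$ to all hubs and exit cells.

A *row* is a walk of ordinary cells that follows arcs forwards. It lies in one layer. Its *input* and *output* are the words formed by the letters $\alpha(e)$ and $\beta(e)$ of its cells $(p,k,e,f)$. In a directed path of two arcs, the two ends determine the middle cell.

### Proof of (1)

Assume that $\Delta=\Delta(n+1)$ is finite. We join any walk $w$ of length $n$ to the constant walk $*$ in $\Delta+5$ steps.

Call $i$ *bad* if $w_{i-1},w_i,w_{i+1}$ are cells whose positions all lie in some set $\{p,p+1\}$. Choose a maximal set of pairwise nonconsecutive bad indices, and replace each of these $w_i$ by the corresponding $h_p$. This takes one step and leaves no bad index. Every maximal run of cells now follows arcs forwards, follows arcs backwards, or consists of two cells with the same position $p$.

In runs of the last kind, replace the second cell by a hub. Use the next vertex of the walk if that is a hub, and $h_p$ otherwise. After this second step, every maximal run of cells is a row, a reversed row, or a run of exit cells.

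A vertex flanking a row is a hub, so it is adjacent to every cell with the same position as that end of the row. We can therefore change all rows independently, keeping positions fixed. The same holds for reversed rows.

Let a row have output $u_0\#\cdots\#u_q$, where the $u_j\in\Sigma^*$ may be empty. For each $j$ choose
$$u_j=u_j^0\approx u_j^1\approx\dots\approx u_j^{\Delta+1}$$
with the last two words blank. For each $s\le\Delta$, join accepting runs of the automaton by $\#$-edges, and append a final $\#$-edge. This gives a row, in any prescribed layer, with input $u_0^s\#\cdots\#u_q^s$ and output $u_0^{s+1}\#\cdots\#u_q^{s+1}$.

Passing through successive layers, we reach in $\Delta+1$ steps a row whose input uses only $\square$ and $\#$. One more step replaces it by exit cells. The whole walk is then adjacent to the constant walk $*$. ∎

### Proof of (2)

As in the logarithmic example of [8], the point is that one step can cut a rigid walk into only boundedly many pieces.

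An *$(N,s)$-row* is a row with input $\#u_1\#\cdots\#u_N\#$, where each $u_j\in\Sigma^*$ has depth at least $s$. We claim that, for $N\ge1$ and $s\ge0$, every walk $z$ adjacent to a $(15N,s+1)$-row $w$ contains an $(N,s)$-row.

No $z_i$ is $*$. Every edge avoiding $*$ has displacement in $\{0,\pm\frac12,\pm1\}$, and the displacement is $1$ exactly for arcs. Let $\theta_i$ be the displacement from $w_i$ to $z_i$, and $\eta_i$ that from $z_i$ to $z_{i+1}$. Then
$$\eta_i=1+\theta_{i+1}-\theta_i,$$
because the two sides agree mod $5$ and differ by at most $4$. So $\theta$ is nonincreasing and changes at most four times.

Cut $w$ at $\#$-cells into five $(3N,s+1)$-rows, consecutive ones sharing a cell. On one of them $\theta$ is constant, and we restrict attention to it. There $z$ follows arcs forwards, so $\theta\in\{0,\pm1\}$.

If $\theta=1$, the paths $w_i\to z_i\to z_{i+1}$ and $w_i\to w_{i+1}\to z_{i+1}$ show that $z_i=w_{i+1}$. Similarly, $\theta=-1$ gives $z_{i+1}=w_i$. In both cases $z$ contains the middle $3N-2\ge N$ segments of $w$, with their delimiters.

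If $\theta=0$, then $z$ does not consist of exit cells, since the $u_j$ are not blank. So $z$ is a row. According to its layer, either it equals $w$, or its input is the output of $w$, or its output is the input of $w$. A path between consecutive $\#$-edges is an accepting run. So in each case the input of $z$ is $\#u_1'\#\cdots\#u_{3N}'\#$ with $u_j'\approx u_j$. Each $u_j'$ has depth at least $s$, which proves the claim.

Now let $|u|\le n$, with $u$ of depth at least $t$. Since $u\approx u$, there is a $(15^t,t)$-row of length $15^t(|u|+1)$. By the claim, every walk within distance $t$ of it contains a row, and so is not the constant walk $*$. ∎

## 7. The classification

By (F2), it suffices to prove Theorem C for $D_G$, and the rate $n$ is realized by $K_3$.

### 7.1 Every nonlinear rate is some $f_M$

Suppose $D_G\not\asymp n$, so that (5.2) holds. Let $V$ be the vertex set of $G$. For $k\ge1$, let $L(k)\in[2,\infty]$ be the least length of a walk $w$ with $r(w)>k$.

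We have $r(w)\le k$ exactly when $w$ is the bottom row of a homomorphism $\{0,\dots,|w|\}\times\{0,\dots,k\}\to G$ with flat top row. A nondeterministic automaton with at most $|V|^{k+2}$ states checks this while reading $w$. It remembers the current column and the other vertex of the top row.

Choose an integer $c$ with $(k+3)|V|^{k+2}\le2^{ck}$ for all $k\ge1$. On $2^j$ cells, let $M$ accept if $j<c$. Otherwise it puts $k=\lfloor j/c\rfloor$ and lists the states of this automaton. It then guesses a walk letter by letter, maintains the set of reachable states, and accepts when that set is empty. The setup and each update take $2^{O(j)}$ steps. Since $L$ is nondecreasing, there is an integer $C$ with
$$L(\lfloor j/c\rfloor)\le T_M(j)\le2^{Cj}L(\lfloor j/c\rfloor)\qquad(j\ge c).$$

If $k=\max(1,R(n))$, then $L(k)>n$, so $f_M(n)\le ck$.

Conversely, put $j=\max(c,f_M(n))$ and $k=\lfloor j/c\rfloor$. If $L(k)=\infty$, then $R(n)\le k$. Otherwise
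$$n\le2^{(C+1)j+1}(L(k)-1)\quad\text{and}\quad R(L(k)-1)\le k,$$
so (5.2) gives $R(n)=O(j)$. Hence $D_G\asymp R\asymp f_M$.

### 7.2 Every $f_M$ is a rate

We build a regular relation to which Proposition 6.1 applies. Computations are written with binary addresses, a standard device in complexity lower bounds [12]. The difficulty, as in the immortality problem [10], is that every word must have small depth, including words describing a check that was never properly started. We deal with this by giving each computation its own checker.

**Texts.** Let $\Lambda$ be the set of pairs (content before, content after) for one tape cell of $M$. The content includes the head and state when they are present. The words over $\Lambda$ describing one step of $M$ form a regular language.

* A *record* is a nonempty binary word, its *address*, followed by a letter of $\Lambda$. Addresses are read least significant digit first.
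* A *line* is a nonempty sequence of records followed by an end-of-line symbol.
* A *block* is a nonempty sequence of lines followed by an end-of-block symbol.

A *text* is a nonempty sequence of blocks satisfying the following regular conditions.

* All addresses in the first block have length $1$.
* In each line, the first address consists of zeros, the last consists of ones, and the $\Lambda$-letters describe a step of $M$.
* In each block, the first step starts from the initial configuration and the last ends in an accepting one.

A text is *correct* if it also satisfies:

* **(C1)** every address in block $j+1$ is one digit longer than the first address in block $j$;
* **(C2)** consecutive addresses $a,b$ in a line have equal length, and $b=a+1$;
* **(C3)** records with equal addresses in consecutive lines of a block are *consistent*, meaning that the content after the first step equals the content before the second.

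In a correct text, block $j$ is exactly an accepting computation on $2^j$ cells. So the least length of a correct text with $k$ blocks is
$$\ell(k)=\sum_{j=1}^k\Bigl(t_M(j)\bigl((j+1)2^j+1\bigr)+1\Bigr).$$
This is finite exactly when $T_M(k)$ is, and in that case
$$\max(2^k,T_M(k))+1<\ell(k)<8^kT_M(k).\tag{7.1}$$

**Checkers.** Each block $j$ has one checker, which is *idle* or *active*. An active checker has a mode in $\{1,2,3,4\}$, a control state from a fixed finite set, a first head in block $j$, and a second head in block $j$ or $j+1$.

If both heads read binary digits, the checker can make a *step*: both heads move one letter to the right and the control state is updated deterministically. Otherwise it is *halted*. Its mode, its control state and the two letters read then determine whether it raises an *alarm*.

The *legal starts* are listed below. Each uses a fixed initial control state, and each verdict can be computed by a finite control.

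1. The first head is on the first digit of block $j$. The second is one letter past the first digit of an address in block $j+1$. There is an alarm if a head still reads a digit on halting.
2. The heads are at the beginnings of consecutive addresses in a line of block $j$. There is an alarm if they violate (C2).
3. The heads are at the beginnings of two inconsistent records in consecutive lines of block $j$. There is an alarm if their addresses are equal.
4. Block $j$ is the last block, and both heads are on its first digit. There is always an alarm.

Thus a text is incorrect exactly when some legal start in modes 1–3 leads to an alarm.

A *marked text* is a text together with an arbitrary state of each checker, written on finitely many extra tracks. Marked texts form a regular language. Let $\Sigma$ be their alphabet together with a new blank $\square$. Let $\approx$ be the reflexive symmetric closure of these two rules:

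* $u\approx\square^{|u|}$ if $u$ is not a marked text, or if some checker in $u$ has halted with an alarm.
* $u\approx v$ if the marked text $v$ arises from the marked text $u$ by one action of one checker. An action is a legal start from the idle state, a step, or a return to the idle state after halting without an alarm.

Each condition can be verified in one scan with finite memory, so $\approx$ is regular. Its automaton is computable from $M$.

**Lemma 7.1.** *If $n<\ell(k)$, then $\Delta(n)\le2k+3$. If $\ell(k)<\infty$, then $\Delta(\ell(k))\ge k$.*

*Proof.* Words that are not marked texts have depth at most $1$. Let $u$ be a marked text with $|u|<\ell(k)$. Let $i\ge0$ be maximal such that its first $i$ blocks satisfy (C1)–(C3). Then $i<k$.

There is a block $j\le i+1$, all of whose addresses have length $j$, whose checker has a legal start leading to an alarm:

* if block $i$ is the last, take $j=i$ and mode 4;
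* if block $i+1$ has an address of length other than $i+1$, then $i\ge1$, and we take $j=i$ and mode 1;
* otherwise take $j=i+1$ and mode 2 or 3.

If this checker is active, it halts within $j$ steps whatever its state, because its first head lies in block $j$. If it raises an alarm, pass to the blank word. If it does not, return it to the idle state. From the idle state, make the chosen start, run it to the alarm, and pass to the blank word. This takes at most $2j+3\le2k+3$ steps in total.

For the second assertion, take a correct text with $k$ blocks and length $\ell(k)$, with all checkers idle. Any path from it to the blank word stays among markings of this text until some checker is halted with an alarm. Follow that checker from the last time it was idle.

It left the idle state either by a legal start, or by passing backwards to a halted state without an alarm. Afterwards it made only steps and reversed steps. Both preserve its eventual verdict, and both change the number of steps remaining before it halts by exactly one. So it began with a legal start that leads to an alarm.

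As the text is correct, this was the start in mode 4, from which $k$ steps remain. The path therefore has length at least $k$. ∎

Let $G$ be the graph given by Proposition 6.1. By Lemma 7.1 and (7.1),
$$D_G(n)\le4k+16\qquad\text{whenever }n\le\max(2^k,T_M(k)).\tag{7.2}$$
In particular $D_G\preceq\log n$, so (5.2) holds for $G$.

Put $k=f_M(n)$. If $T_M(k)=\infty$, then (7.2) gives $D_G(n)=O(k)$. Otherwise (5.1), (5.2) and (7.2) give
$$D_G(n)\le D_G\bigl(2^kT_M(k)\bigr)=O(k).$$

For the lower bound, put $k=f_M(n)-1$. We may assume $k\ge7$, and we set $t=\lfloor k/7\rfloor$. Then
$$15^t(\ell(t)+1)\le120^t\,T_M(t)\le2^kT_M(k)<n.$$
Lemma 7.1 and Proposition 6.1(2) give $D_G(n)>t$. Hence $D_G\asymp f_M$, and Theorem C is proved. ∎

### 7.3 Consequences

**Proof of Corollary D.** Let $s(k)=2^k$ or $s(k)=\min(2^k,\lceil k^{1/\alpha}\rceil)$. On $2^k$ cells, a machine can mark $s(k)$ cells in $2^{O(k)}$ steps, run a binary counter on them through all its values, and accept. Since $s$ is nondecreasing and $s(k)\ge k$, this gives $T_M(k)=2^{\Theta(s(k))}$. Thus $f_M\asymp\log\log n$ in the first case, and $f_M\asymp(\log n)^\alpha$ in the second.

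For an arbitrary $M$, if some $T_M(k)$ is infinite, then $f_M$ is bounded. Otherwise $T_M(k)\le2^{O(2^k)}$, because a shortest accepting computation repeats no configuration. Then $f_M\succeq\log\log n$. ∎

**Proof of Theorem B for $d=2$.** Given a deterministic Turing machine $P$, let $M$ on $2^k$ cells simulate $k$ steps of $P$ on the empty input, and accept if and only if $P$ has not halted. Then $f_M$ is bounded exactly when $P$ halts.

The graph $G$ of Section 7.2 is computable from $P$, and has a loop at every vertex. By (F1) and compactness, $X_G^2$ is block gluing exactly when $D_G$ is bounded. This happens exactly when $P$ halts. ∎
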